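# Any two boundary voltages determine a conductivity from its power densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** In acousto-electric tomography one recovers a conductivity $\sigma$ from the power densities $\sigma\nabla u_i\cdot\nabla u_j$. In dimension $n\ge3$, the known global uniqueness theorems need pointwise non-degeneracy of the gradients, and they use boundary voltages whose suitability depends on the unknown $\sigma$. We remove this hypothesis for smooth conductivities. In every dimension, any two voltages that are linearly independent modulo constants determine $\sigma$, given its values on a small boundary patch. For the voltages $x_1,x_2$, no boundary values of $\sigma$ are needed. In dimensions two and three we also prove conditional Hölder stability with every exponent below one.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected open set with smooth boundary. A *conductivity* is a positive function $\sigma\in C^\infty(\overline\Omega)$. Given smooth boundary voltages $f_i$, let

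$$\operatorname{div}(\sigma\nabla u_i)=0\ \text{ in }\Omega,\qquad u_i=f_i\ \text{ on }\partial\Omega,\qquad H_{ij}=\sigma\nabla u_i\cdot\nabla u_j .$$

Acousto-electric tomography [7] measures the matrix $H$ in $\Omega$ and seeks $\sigma$. The voltages must be chosen before $\sigma$ is known. This raises the following question.

> For $n\ge3$, is there a finite set of voltages, independent of $\sigma$, whose power densities determine every conductivity?

### Previous results

Capdeboscq, Fehrenbach, de Gournay and Kavian [15] treated the planar problem. Bal, Bonnetier, Monard and Triki [11] ($n=2,3$) and Monard and Bal [19] (all $n$) proved uniqueness and Lipschitz stability when, near each point, $n$ of the gradients form a basis.

In the plane, suitable fixed voltages guarantee this for all $\sigma$; see Alessandrini and Nesi [6]. In dimension three this fails, by Capdeboscq [14]. Alberti, Bal and Di Cristo [2] showed that even critical points cannot be excluded by a fixed choice of voltages. There are three known substitutes:

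- complex geometrical optics voltages, which depend on $\sigma$ [11];
- a $\sigma$-dependent open dense set of $2n$-tuples of voltages (Alberti and Capdeboscq [3]);
- sufficiently many random voltages, which work with high probability for each given $\sigma$ (Alberti [1]).

Less is known with fewer than $n$ voltages. For one voltage without critical points, Bal [9] proved uniqueness from $H$ and Cauchy data in a domain of influence, and globally for special geometries or voltages. For two voltages with nowhere parallel gradients, Bal [10] proved ellipticity of the linearized problem and local uniqueness results for modified systems; see also [12, §2.3]. Kuchment and Steinhauer [18] proved generic injectivity of the linearization under non-degeneracy assumptions. To my knowledge, the question above has remained open.

### New results

Fix $f=(f_1,f_2)\in C^\infty(\partial\Omega;\mathbb R^2)$ such that **$1,f_1,f_2$ are linearly independent**. Then $H$ is a $2\times2$ matrix. Knowing it is equivalent to knowing the scalar power densities of $f_1$, $f_2$ and $f_1+f_2$.

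Let $p\in\partial\Omega$ be a global maximum point of $a\cdot f$ for some $a\in\mathbb R^2\setminus\{0\}$. Let $\Gamma\subset\partial\Omega$ be any open neighbourhood of $p$. We use two optional conditions, which involve only $f$.

**(B)** The tangential gradients of $f_1$ and $f_2$ do not both vanish at $p$.

**(F)** For every $a\ne0$, each point where all tangential derivatives of $a\cdot f$ of positive order vanish is a global maximum or minimum point of $a\cdot f$.

Tildes denote quantities belonging to a second conductivity $\tilde\sigma$, with the same $f$.

**Theorem A.** *Let $n\ge2$. If $H=\tilde H$ in $\Omega$ and $\sigma=\tilde\sigma$ on $\Gamma$, then $\sigma=\tilde\sigma$ in $\Omega$. Under (B), the hypothesis on $\Gamma$ can be omitted.*

**Theorem B.** *Let $n\in\{2,3\}$. Let $\mathcal B\subset C^\infty(\overline\Omega)$ be bounded in every $C^k$ norm, let $K\subset\Omega$ be compact, and let $m\ge0$ and $0<\theta<1$. There is $C$ such that, whenever $\log\sigma,\log\tilde\sigma\in\mathcal B$,*

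$$\|\sigma-\tilde\sigma\|_{C^m(K)}\le C\Big(\|H-\tilde H\|_{L^1(\Omega)}+\|\sigma-\tilde\sigma\|_{L^\infty(\Gamma)}\Big)^\theta .$$

*Under (B), the term on $\Gamma$ can be omitted. Under (F), one may take $K=\overline\Omega$.*

The pair $f=(x_1,x_2)$ satisfies (B) at a maximum point of $x_1$. It satisfies (F) when $\Omega$ is convex. This answers the question.

**Corollary.** *For $f=(x_1,x_2)$, the map $\sigma\mapsto H$ is injective on every $\Omega$ and in every dimension. If $\Omega\subset\mathbb R^3$ is convex, then for every $\theta\in(0,1)$ and all $\log\sigma,\log\tilde\sigma\in\mathcal B$,*

$$\|\sigma-\tilde\sigma\|_{C^m(\overline\Omega)}\le C\|H-\tilde H\|_{L^1(\Omega)}^\theta .$$

The conductivities need not be close to each other, and the gradients may vanish or be parallel. In exchange, we assume more smoothness than [11, 19], and our constants come from compactness. We do not prove stability for $n\ge4$.

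**Remark.** Stability up to the boundary requires some condition such as (F). On the unit ball take $\sigma=1$ and $u_1+iu_2=\exp\big(-(1-x_1-ix_2)^{-1/2}\big)$. Add to $\sigma$ a bump of height $e^{-s^{-1/4}}$ supported in $B((1-2s)e_1,s)$. These conductivities stay bounded in $C^\infty$ as $s\to0$, but the energy estimate gives $\|H-\tilde H\|_{L^1}\le Ce^{-cs^{-1/2}}$.

### Method

The guiding idea comes from Bonnetier, Choulli and Triki [13], who studied photoacoustic tomography; it has antecedents in [4, 5]. They allow critical points and use unique continuation to bound the gradient from below, on every small ball, by a power of the radius. They then trade this polynomial loss against a priori regularity.

We apply this idea to the two-form $du_1\wedge du_2$. There are two new difficulties. The usual unique continuation theorems do not apply to this form. Also, its zero set can separate $\Omega$, as it does for $u=(x_1,x_1x_2)$, so information has to be carried across that set.

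Section 3 proves the polynomial lower bound. It also shows that most rays from any point pass near the zero set only boundedly often. Section 4 supplies initial data near $p$. Section 5 propagates smallness along rays and proves Theorem B. Section 6 proves Theorem A.

## 2. Conventions

Write $\gamma=\log\sigma$ and $u=(u_1,u_2)$, so that in $\overline\Omega$

$$\Delta u_i+\nabla\gamma\cdot\nabla u_i=0,\qquad e^\gamma\nabla u_i\cdot\nabla u_j=H_{ij}.\tag{1}$$

Put

$$\omega=du_1\wedge du_2,\qquad g=|\omega|^2=e^{-2\gamma}\det H,$$

$$\rho=\gamma-\tilde\gamma,\qquad v=u-\tilde u,\qquad W=(\nabla^j\rho,\nabla^{j+1}v)_{0\le j\le2}.$$

Replacing $\mathcal B$ by its closure, we assume it is compact in $C^\infty(\overline\Omega)$. For Theorem A take $\mathcal B=\{\gamma,\tilde\gamma\}$. By Schauder theory, $u$ depends continuously on $\gamma$ in $C^\infty(\overline\Omega)$. Extend $\gamma$ and $u$ to $\mathbb R^n$ by a fixed continuous linear extension operator, so that derivatives of each order are uniformly bounded. Equations (1) and their derivatives are used only at points of $\overline\Omega$.

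Constants $c,C>0$ are uniform over $\mathcal B$. Only constants written $C_k$ may depend on the integer $k$ used below. Surface measure on $S^{n-1}$ is normalized to have mass one.

Where $H$ is positive definite, set $|Z|_H=|H^{-1/2}Z|$ for an $\mathbb R^2$-valued tensor $Z$. At such a point $y$, put $A=H(y)^{-1/2}$. The *rescaling at $(y,s)$* is

$$\gamma^*(z)=\gamma(y+sz),\qquad u^*(z)=s^{-1}A\big(u(y+sz)-u(y)\big),\qquad H^*(z)=AH(y+sz)A.\tag{2}$$

It preserves (1) and gives $H^*(0)=I$. The tilded quantities are rescaled with the same matrix $A$.

## 3. The set where the gradients are parallel

Call a compact set $K\subset\overline\Omega$ *admissible* for $\mathcal B$ if there are $d\ge4$ and $c>0$ such that

$$\sum_{j=1}^d|\nabla^j(a\cdot u)(y)|^2\ge c|a|^2\qquad(\gamma\in\mathcal B,\ y\in K,\ a\in\mathbb R^2).$$

**Lemma 1.** *Every compact subset of $\Omega$ is admissible. Under (F), so is $\overline\Omega$.*

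*Proof.* For $|a|=1$, the solution $a\cdot u$ is nonconstant. By strong unique continuation [8], it has a nonzero derivative of positive order at each interior point. Under (F) the same holds at boundary points, because either a tangential derivative is nonzero or Hopf's lemma applies. The nonvanishing of a given derivative is an open condition on $(\gamma,y,a)$, and these range over a compact set. ∎

**Lemma 2 (polynomial lower bound).** *Let $K$ be admissible. There is $s_0\in(0,1]$ such that, for $y\in K$ and $0<s\le s_0$,*

$$\max_{\overline B(y,s)}g\ge cs^{4d-4}.\tag{3}$$

*If also $g(y)\ge\frac12\max_{\overline B(y,s)}g$, then for $a\in\mathbb R^2$ and $0\le j\le3$,*

$$s^j|\nabla^{j+1}(a\cdot u)(y)|\le C|\nabla(a\cdot u)(y)|,\qquad H(y)\ge cs^{2d-2}I.\tag{4}$$

*Proof.* Consider the quadratic form

$$q_s(a)=\sum_{j=1}^ds^{2j}|\nabla^j(a\cdot u)(y)|^2\ge cs^{2d}|a|^2 .$$

Choose a $q_s$-orthonormal basis $a^1,a^2$. Then $|a^i|\le Cs^{-d}$. Let $U_i(z)=a^i\cdot(u(y+sz)-u(y))$, and let $P_i$ be its Taylor polynomial of degree $d$ at $0$.

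The $P_i$ are orthonormal for the fixed norm $\big(\sum_{j=1}^d|\nabla^jP(0)|^2\big)^{1/2}$. Since $\nabla^{d+1}U_i=O(s)$, we have $U_i-P_i=O(s)$ in $C^1(\overline B_1)$. Differentiating $\Delta U_i=-s(\nabla\gamma)(y+sz)\cdot\nabla U_i$ at $0$, up to order $d-2$, gives $\Delta P_i=O(s)$.

We claim that, uniformly for small $s$,

$$\max_{\overline B_1}|dU_1\wedge dU_2|\ge c.\tag{5}$$

Otherwise a subsequence yields orthonormal harmonic polynomials $P_1,P_2$ that vanish at $0$ and satisfy $dP_1\wedge dP_2\equiv0$. Near a regular point of $P_1$ we can write $P_2=F(P_1)$. Then $0=\Delta P_2=F''(P_1)|\nabla P_1|^2$, so $F$ is affine. Hence $P_2$ is a multiple of $P_1$, a contradiction. (This observation about rank one is classical; compare [20].)

Since $|dU_1\wedge dU_2|^2=s^4\det(a^1,a^2)^2\,g(y+sz)$, (5) gives (3).

Under the additional hypothesis, the Gram matrix of $\nabla U_1(0),\nabla U_2(0)$ has determinant at least $c$ and eigenvalues at most $1$. Its least eigenvalue is therefore at least $c$. This means $s^2|\nabla(a\cdot u)(y)|^2\ge c\,q_s(a)$ for all $a$, which gives (4). ∎

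For $y\in\mathbb R^n$ define

$$r(y)=\max\Big\{s\in[0,s_0]:\ \max_{\overline B(y,s)}g\le2\min_{\overline B(y,s)}g\Big\}.$$

The defining property passes to sub-balls, so $r$ is $1$-Lipschitz. The bounds (4) hold whenever $y\in K$ and $0<s\le r(y)$.

**Lemma 3 (good rays).** *Let $K$ be admissible and $\eta>0$. There are $t_0,C>0$ such that the following holds for all $\gamma\in\mathcal B$, $x\in K$ and $0<\delta<\frac12$. For all $\xi\in S^{n-1}$ outside a set of measure at most $\eta$,*

$$\big|\{t\in[0,t_0]:r(x+t\xi)<2\delta\}\big|\le C\delta,\qquad \int_0^{t_0}\frac{dt}{\max(r(x+t\xi),\delta)}\le C\log\frac1\delta .\tag{6}$$

*Proof.* Put $D=4d-4$. By (3) at a fixed small radius and Taylor's formula, $|\nabla^mg(x)|\ge c$ for some $m\le D$. If $m=0$, then $r\ge c$ on a ball of fixed radius about $x$, and (6) is immediate.

Suppose $m\ge1$. A nonzero homogeneous polynomial is nonzero on all vectors of almost every orthonormal basis. By compactness, there are an orthonormal basis $\xi_1,\dots,\xi_n$ and a uniform radius $s_1$ such that $|\partial_{\xi_i}^mg|\ge c$ on $B(x,s_1)$ for every $i$.

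*Step 1: the logarithmic gradient.* Let $h$ be the restriction of $g$ to a chord of $B(x,s_1)$ parallel to some $\xi_i$. Let $Z$ consist of the endpoints of the chord and the zeros of $h$ and $h'$. By Rolle's theorem, $\#Z\le2m+1$.

Suppose $b=\operatorname{dist}(t,Z)>0$. By monotonicity, $|h|\le|h(t)|$ on an interval $J$ of length $b$ with endpoint $t$. An $m$-th finite difference on $J$ gives $b^m\le C|h(t)|$. Taylor's formula and equivalence of norms on polynomials then give

$$b|h'(t)|\le C\big(\sup_J|h|+b^m\big)\le C|h(t)|.$$

Thus $|h'|>|h|/s$ only within distance $Cs$ of $Z$. By Fubini's theorem, the set $A_s=\{|\nabla g|>g/s\}$ satisfies

$$|A_s\cap B(x,t)|\le Cst^{n-1}\qquad(s>0,\ t\le s_1).\tag{7}$$

*Step 2: the measure of $\{r<s\}$.* We show that, for a uniform $t_1>0$,

$$|\{r<s\}\cap B(x,t)|\le Cst^{n-1}\qquad(s>0,\ t\le t_1).\tag{8}$$

This is trivial for $s>t$, so let $s\le t$. Take $y\in B(x,t)$ with $r(y)<s$, and put $\mu=\max_{\overline B(y,s)}g$.

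The Taylor polynomial of $g$ of degree $D$ at $y$ has supremum norm at least $cs^D$ on $B(y,s)$. The remainder is $O(s^{D+1})$. For $t_1$ small, equivalence of norms gives

$$g+s^2|\nabla^2g|\le C\mu\quad\text{on }B(y,2s).$$

Since $r(y)<s$, we have $|\nabla g|\ge\mu/(4s)$ at some point of $\overline B(y,s)$. Hence $|\nabla g|\ge\mu/(8s)$ on a ball of radius $cs$ about that point. It follows that $|A_{Cs}\cap B(y,2s)|\ge cs^n$. Integrating over all such $y$ gives

$$|\{r<s\}\cap B(x,t)|\le C|A_{Cs}\cap B(x,3t)|,$$

and (7) gives (8).

*Step 3: all but boundedly many scales are regular.* Let $g_j$, $0\le j\le D$, be the homogeneous Taylor terms of $g$ at $x$, and put $b_j=\max_{S^{n-1}}|g_j|$. Zero sets of nonzero homogeneous polynomials are null on the sphere. By compactness there is therefore $c_\eta>0$ such that

$$\Xi=\{\xi\in S^{n-1}:\ |g_j(\xi)|\ge c_\eta b_j\text{ for all }j\le D\}$$

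has measure at least $1-\eta/2$.

Given $L>1$, call $t$ a *transition scale* if $L^{-1}\le b_it^i/(b_jt^j)\le L$ for some $i\ne j$ with $b_i,b_j>0$. The transition scales in $(0,t_0]$ are covered by at most $C(D,L)$ intervals $[t/2,t]$ with $t\le t_0$.

At any other scale, one term $b_jt^j$ exceeds each of the others by a factor $L$, and $b_jt^j\ge ct^D$. For $|z-t\xi|\le\kappa t$ with $\kappa\le1$, it follows that

$$|g(x+z)-g_j(t\xi)|\le C(L^{-1}+t+\kappa)\,b_jt^j .$$

Choose $L$ large, and $\kappa$ and $t_0\le t_1$ small, depending on $\eta$. For $\xi\in\Xi$ the right side is then at most $\frac13|g_j(t\xi)|$. Thus $r(x+t\xi)\ge\kappa t$ at every non-transition scale $t\le t_0$.

*Step 4: averaging.* Let $M_\xi(s)=|\{t\in[0,t_0]:r(x+t\xi)<s\}|$. For $\xi\in\Xi$, the non-transition scales contribute at most $s/\kappa$. On each of the remaining intervals, use (8) and polar coordinates. This gives

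$$\int_\Xi M_\xi(s)\,d\xi\le C\min(s,1).$$

The two quantities in (6) are $M_\xi(2\delta)$ and $\int_\delta^\infty M_\xi(s)s^{-2}\,ds$. Their integrals over $\Xi$ are at most $C\delta$ and $C\log(1/\delta)$. Chebyshev's inequality completes the proof. ∎

## 4. Initial data at the boundary

After an invertible linear change of $(f_1,f_2)$, we may assume that $f_1$ has its maximum at $p$. Let $\nu$ be the outer normal and $\nabla_T$ the tangential gradient. By Hopf's lemma and compactness of $\mathcal B$, we can shrink $\Gamma$ to a coordinate disc on whose closure

$$\partial_\nu u_1\ge c,\qquad|\nabla_Tf_1|\le\tfrac12\partial_\nu u_1.\tag{9}$$

Under (B), $\nabla u_1(p)$ is normal and $\nabla_Tf_2(p)\ne0$. In that case we also arrange that $H\ge cI$ on $\overline\Gamma$. Set

$$\varepsilon_k=\|H-\tilde H\|_{C^{k+3}(\overline\Omega)}+\|\rho|_\Gamma\|_{C^{k+3}(\overline\Gamma)} .$$

**Lemma 4.**

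(a) *For every $k$, $\sum_{j\le k}|\nabla^jW|\le C_k\varepsilon_k$ on $\Gamma$.*

(b) *Under (B), $|\rho|\le C|H-\tilde H|$ on $\Gamma$.*

(c) *For each $\gamma\in\mathcal B$, there is an open dense set of $y\in\Gamma$ at which $|\nabla(a\cdot u)|+|\nabla^2(a\cdot u)|>0$ for all $a\ne0$.*

(d) *If $H=\tilde H$ in $\Omega$ and $\rho=0$ on $\Gamma$, then $W=0$ in $\Omega$ near $p$.*

*Proof.* (a) On $\Gamma$ we have $u_1=f_1$ and $\partial_\nu u_1=(e^{-\gamma}H_{11}-|\nabla_Tf_1|^2)^{1/2}$. As in [9], substitute $\gamma=\log(H_{11}/|\nabla u_1|^2)$ in (1). Near $\Gamma$ this gives

$$\Delta u_1-2\nabla^2u_1(\mathbf e,\mathbf e)+\nabla\log H_{11}\cdot\nabla u_1=0,\qquad \mathbf e=\frac{\nabla u_1}{|\nabla u_1|}.\tag{10}$$

By (9), the coefficient of $\partial_\nu^2u_1$ is $1-2(\mathbf e\cdot\nu)^2\le-\frac35$. Differentiating (10) therefore determines, recursively, all derivatives of $u_1$ on $\Gamma$, and hence those of $\gamma$. The derivatives of $u_2$ are determined in the same way from $u_2=f_2$ and the noncharacteristic equation

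$$\nabla u_1\cdot\nabla u_2=e^{-\gamma}H_{12}.\tag{11}$$

So for $j\le k+2$, the values of $\nabla^j\gamma$ and $\nabla^{j+1}u$ on $\overline\Gamma$ are smooth functions of the point and of the $(k+3)$-jets of $H$ and $\gamma|_\Gamma$. These functions are Lipschitz on the compact set of jets that occur. This proves (a).

(b) Let $G_{ij}=\nabla_Tf_i\cdot\nabla_Tf_j$. Then $H=\sigma(G+\partial_\nu u\otimes\partial_\nu u)$ on $\Gamma$. Some $a\ne0$ is orthogonal to $\partial_\nu u\in\mathbb R^2$, so

$$\frac1\sigma=\max_{|a|=1}\frac{a\cdot Ga}{a\cdot Ha}.$$

The right side is Lipschitz in $H$ for $H\ge cI$.

(c) The set is open. Suppose it misses a connected open subset of $\Gamma$. On that subset, $\nabla u_2=\lambda\nabla u_1$ and $\nabla^2u_2=\lambda\nabla^2u_1$, where $\lambda=H_{12}/H_{11}$. Differentiating the first identity tangentially shows that $\lambda$ is constant. By uniqueness for the elliptic Cauchy problem, $u_2-\lambda u_1$ is constant in $\Omega$. This contradicts the independence of $1,f_1,f_2$.

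(d) Subtract the two equations (10). The difference $v_1$ solves a homogeneous linear equation with smooth coefficients and principal part $\Delta-2\nabla^2(\mathbf e,\mathbf e)$. This equation is strictly hyperbolic, $\Gamma$ is spacelike by (9), and $v_1$ has zero Cauchy data. Hence $v_1=0$ near $p$, and so $\rho=0$ there. Now (11) gives $\nabla u_1\cdot\nabla v_2=0$, with $v_2=0$ on $\Gamma$. Thus $v_2=0$ near $p$. ∎

## 5. Stability

We begin with the constant-coefficient linearization of (1).

**Lemma 5.** *Let $X_1,X_2\in\mathbb R^n$ span a plane $\Pi$. Let $P,V_1,V_2$ be distributions on $\mathbb R^n$ such that, for $i,j\in\{1,2\}$,*

$$\Delta V_i+X_i\cdot\nabla P=0,\qquad X_i\cdot\nabla V_j+X_j\cdot\nabla V_i+(X_i\cdot X_j)P=0.\tag{12}$$

*Then $\Delta P=0$ and $\nabla^2P$ vanishes on $\Pi\times\Pi$. If $P=0$, the same holds for each $V_i$. If $n\le3$ and $P,V$ are homogeneous polynomials of degrees $3$ and $4$, then $P=0$ and $V=0$.*

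*Proof.* After a rotation and a linear change in the index $i$, assume $X_i=e_i$. The second equation says $\partial_1V_1=\partial_2V_2=-P/2$ and $\partial_1V_2=-\partial_2V_1$. These are the Cauchy–Riemann equations, so $(\partial_1^2+\partial_2^2)P=0$.

Apply $\Delta$ to the second equation and use the first. This gives $2\partial_i\partial_jP=\delta_{ij}\Delta P$ for $i,j\le2$. Taking the trace gives $\Delta P=0$, and hence $\partial_i\partial_jP=0$.

If $P=0$, then $\Delta V=0$. Differentiating $\partial_iV_j+\partial_jV_i=0$ gives $\partial_i\partial_jV=0$ for $i,j\le2$.

For $n=3$, a function with these two properties is also annihilated by $\partial_3^2$. Thus for $n\le3$ all its third derivatives vanish. Apply this first to $P$ and then to $V$. ∎

**Proposition 6 (propagation along rays).** *Let $n\le3$, let $K$ be admissible, and let $\eta>0$. There are $t_0,N>0$ with the following property. Suppose that*

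$$k\ge2d,\qquad 0<\delta<\tfrac12,\qquad\|H-\tilde H\|_{C^3(\overline\Omega)}\le\delta^k,\qquad x\in K.$$

*Then for all $\xi$ outside a set of measure at most $\eta$, and all $0\le T\le t_0$ with $[x,x+T\xi]\subset K$,*

$$|W(x)|\le C_k\delta^{-N}\Big(\sup_{K\cap\overline B(x+T\xi,\delta)}|W|+\delta^k\Big).$$

It is essential that $N$ does not depend on $k$.

*Proof.* Put $R=\min(r,\tilde r)$, which is $1$-Lipschitz. Apply Lemma 3 to both conductivities, with $\eta/2$. Outside a set of directions of measure at most $\eta$, (6) holds with $R$ in place of $r$. Fix such a direction $\xi$.

*Step 1: a differential inequality.* On $K\cap\{R\ge\delta\}$ define

$$E=\sum_{j=0}^2R^{2j}\big(|\nabla^j\rho|^2+|\nabla^{j+1}v|_H^2\big).$$

By (4),

$$c\delta^4|W|^2\le E\le C\delta^{-2d}|W|^2.\tag{13}$$

Fix $y$ in this set and rescale at $(y,R(y))$ as in (2). Since $|A|^2\le C\delta^{-2d}$, the derivatives of $H^*-\tilde H^*$ at $0$ up to order three are at most $C\delta^{k-2d}$. In particular $\tilde H^*(0)\le CI$, while $H^*(0)=I$. Applying (4) to both conductivities, we see that the derivatives of $u^*$ and $\tilde u^*$ of orders $1$ to $4$ are uniformly bounded at $0$. So are the derivatives of $\gamma^*$ and $\tilde\gamma^*$ of orders $0$ to $3$.

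For each rescaled conductivity, differentiate the first equation of (1) twice and the second three times, at $0$. The resulting identities are linear in $\nabla^3\gamma^*$ and $\nabla^4u^*$. Their coefficients and remaining terms are smooth functions of the lower derivatives.

Subtract the identities for the two conductivities. Let $P$ be the cubic Taylor term of $\gamma^*-\tilde\gamma^*$, let $V$ be the quartic Taylor term of $u^*-\tilde u^*$, and let $X_i=\nabla u_i^*(0)$. We find that the left sides of (12) have coefficients bounded by $C(E(y)^{1/2}+\delta^{k-2d})$.

By Lemma 5, the linear map sending $(P,V)$ to those left sides is injective. It is uniformly bounded below, because $(X_1,X_2)$ ranges over a compact set of independent pairs. Therefore

$$R^3\big(|\nabla^3\rho|+|\nabla^4v|_H\big)\le C\big(E^{1/2}+\delta^{k-2d}\big).$$

The bounds on $u^*$ and $\gamma^*$ also give $|H^{-1/2}(\nabla H)H^{-1/2}|\le C/R$. Differentiating $E$ along a segment in $K\cap\{R\ge\delta\}$, we obtain almost everywhere

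$$\Big|\frac{dE}{dt}\Big|\le\frac CR\big(E+\delta^{2k-4d}\big).$$

Now use Gronwall's inequality, the second bound in (6), and (13). For any $y,y'$ in a subsegment of $[x,x+T\xi]$ on which $R\ge\delta$, they give

$$|W(y)|\le\delta^{-C}\big(|W(y')|+\delta^k\big).\tag{14}$$

*Step 2: crossing the degenerate set.* The proposition is trivial if $T\le\delta$. Otherwise divide the segment into consecutive intervals with lengths in $[\delta/2,\delta]$. Call an interval *bad* if $R<\delta$ somewhere on it. Then $R<2\delta$ throughout that interval. By the first bound in (6), there are at most $C$ bad intervals.

Let $I,J$ be any two adjacent intervals. On $I\cup J$, the function $W$ is within $C_k\delta^k$ of a polynomial of degree less than $k$. Equivalence of norms on such polynomials gives

$$\sup_J|W|\le C_k\big(\sup_I|W|+\delta^k\big).\tag{15}$$

Move from the last interval to the first. Use (14) once on each maximal run of intervals that are not bad, and use (15) to enter and to leave each bad interval. The number of steps is bounded independently of $k$ and $\delta$. This proves the proposition. ∎

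### Proof of Theorem B

Fix $(\gamma_0,\tilde\gamma_0)\in\mathcal B^2$. Choose $q\in\Gamma$ in the sets of Lemma 4(c) for both $\gamma_0$ and $\tilde\gamma_0$. By continuity, some set $K_0=\overline\Omega\cap\overline B(q,s)$ is admissible for a compact neighbourhood $\mathcal B'$ of $\{\gamma_0,\tilde\gamma_0\}$ in $\mathcal B$. Finitely many such sets $\mathcal B'\times\mathcal B'$ cover $\mathcal B^2$. It therefore suffices to treat $\gamma,\tilde\gamma\in\mathcal B'$.

Call $S\subset\overline\Omega$ *controlled* if there are $N,\delta_0>0$ such that, for every large $k$,

$$\sup_S|W|\le C_k\delta^{k-N}\quad\text{whenever }\gamma,\tilde\gamma\in\mathcal B',\quad0<\delta<\delta_0,\quad\varepsilon_k\le\delta^k.$$

Finite unions of controlled sets are controlled. We apply Proposition 6 with $\eta=1/100$. Each set of directions used below has measure greater than this.

*Starting near $q$.* Let $x\in\Omega$ be sufficiently close to $q$. Every ray from $x$ with $\xi\cdot\nu(q)\ge\frac12$ first meets $\partial\Omega$ in $\Gamma$, at a time $T\le t_0$, without leaving $K_0$. By Lemma 4(a) and Taylor's formula, $|W|\le C_k\delta^k$ within distance $\delta$ of $\Gamma$. Proposition 6 shows that a nonempty open subset of $\Omega$ is controlled.

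*The interior.* Let $K_1\subset\Omega$ be compact, and let $t_0$ be its constant from Proposition 6. Suppose that $B(z,s)$ is controlled, $\overline B(z,2s)\subset K_1$ and $3s\le t_0$. For $x\in B(z,2s)$, use the rays from $x$ that meet $B(z,s/2)$. For $\delta<s/2$, Proposition 6 shows that $B(z,2s)$ is controlled. Since $\Omega$ is connected, finite chains of balls show that every compact subset of $\Omega$ is controlled.

*The boundary, under (F).* Now $\overline\Omega$ is admissible. Fix a small $T\le t_0$. For $x\in\overline\Omega$ near $\partial\Omega$, with nearest boundary point $x'$, use the directions with $\xi\cdot\nu(x')\le-\frac12$. The segments $[x,x+T\xi]$ stay in $\overline\Omega$ and end at distance at least $T/4$ from $\partial\Omega$. Hence $\overline\Omega$ is controlled.

*Conclusion.* On a controlled set, choose $\delta=\varepsilon_k^{1/k}$. This gives

$$\sup|\rho|\le C_k\,\varepsilon_k^{1-N/k}.$$

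If $\varepsilon_k=0$, the same bound follows by letting $\delta\to0$. If $\varepsilon_k\ge\delta_0^k$, it follows from the a priori bounds.

On a smooth compact domain, the Gagliardo–Nirenberg inequalities give $\|w\|_{C^l}\le C\|w\|_{L^1}^{\vartheta}$ for every $l$ and every $\vartheta<1$, when $w$ ranges over a bounded subset of $C^\infty$. Apply this to $H-\tilde H$, to $\rho|_\Gamma$, and to $\sigma-\tilde\sigma$ on a controlled smooth compact domain containing $K$. We obtain the stated estimate with exponent $\vartheta^2(1-N/k)$, which can be made arbitrarily close to $1$. Under (B), Lemma 4(b) and one more interpolation remove the term on $\Gamma$. ∎

## 6. Uniqueness in every dimension

For $n\ge4$ the last assertion of Lemma 5 fails, so a different argument is needed. The following one works for all $n\ge2$.

Assume $H=\tilde H$ and $\rho=0$ on $\Gamma$. Under (B), the second assumption follows from the first by Lemma 4(b). Let $S$ be the support of $W$ in $\Omega$. By Lemma 4(d), $S\ne\Omega$. Suppose $S\ne\emptyset$. Then its relative boundary $\partial S$ in $\Omega$ is nonempty, and we derive a contradiction.

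### Step 1: an elliptic equation for $\gamma$

Put $X_i=\nabla u_i$ and $G_{ij}=X_i\cdot X_j=e^{-\gamma}H_{ij}$. Write $\equiv$ for equality modulo universal smooth functions of $(\gamma,\nabla\gamma,\nabla u,\nabla^2u,H,\nabla H,\nabla^2H)$. Differentiating the two expressions for $G_{ij}$ twice gives

$$-G_{ij}\nabla^2\gamma\equiv\nabla^3u_i(X_j,\cdot,\cdot)+\nabla^3u_j(X_i,\cdot,\cdot).\tag{16}$$

Taking the trace and using (1), we get

$$G_{ij}\Delta\gamma\equiv2\nabla^2\gamma(X_i,X_j).$$

By the symmetry of third derivatives, (16) also gives

$$G_{11}\nabla^2\gamma(X_2,X_2)+G_{22}\nabla^2\gamma(X_1,X_1)-2G_{12}\nabla^2\gamma(X_1,X_2)\equiv0.$$

Together these show that $(\det G)\,\Delta\gamma\equiv0$.

Divide by $\det G$ and subtract the identities for $\gamma$ and $\tilde\gamma$. Wherever $H\ge cI$ and the arguments listed above are bounded,

$$|\Delta\rho|\le C\big(|\rho|+|\nabla\rho|+|\nabla v|+|\nabla^2v|\big),\tag{17}$$

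with $C$ depending only on those bounds. From (1) we also have

$$\Delta v_i=-\nabla u_i\cdot\nabla\rho-\nabla\tilde\gamma\cdot\nabla v_i.\tag{18}$$

### Step 2: $\omega$ vanishes on $\partial S$

Suppose not. Then there is a ball $B=B(y_0,b)\subset\Omega\setminus S$ whose closure meets $S$ at exactly one point $q$, with $\omega(q)\ne0$. Subtract a constant from $v$ so that $v=0$ on $B$. Put $\psi=b-|y-y_0|$ and $\phi=e^{\lambda\psi}$. Fix a small neighbourhood $O$ of $q$ on whose closure (17) holds and $\nabla\psi\ne0$.

We use the standard Carleman estimate with two large parameters [16, 17]. There are $C,\lambda_0$ such that, for $\lambda\ge\lambda_0$, $\tau\ge\tau_0(\lambda)$ and $w\in C_c^\infty(O)$,

$$\int\big(\tau^3\lambda^4\phi^3w^2+\tau\lambda^2\phi|\nabla w|^2\big)e^{2\tau\phi}\le C\int|\Delta w|^2e^{2\tau\phi}.$$

Using the second parameter to absorb a coupling is an idea found in [16].

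Write $\|w\|=\|e^{\tau\phi}w\|_{L^2}$, and suppose $w$ is supported where $\frac12\le\phi\le2$. The identity $\|\nabla^2(e^{\tau\phi}w)\|_{L^2}=\|\Delta(e^{\tau\phi}w)\|_{L^2}$ then gives

$$\tau^{3/2}\lambda^2\|w\|+\tau^{1/2}\lambda\|\nabla w\|+\tau^{-1/2}\|\nabla^2w\|\le C\|\Delta w\|,\tag{19}$$

with $C$ independent of $\lambda$ and $\tau$.

Take a cutoff $\chi\in C_c^\infty(O)$ supported in this region and equal to $1$ near $q$. Apply (19) to $\chi\rho$ and $\chi v$. The terms containing derivatives of $\chi$ are supported in a compact subset of $\{\psi<0\}$. They are therefore bounded by $\mathcal R=C_\lambda e^{\kappa\tau}$, for some $\kappa=\kappa(\lambda)<1$. Put

$$Q_1=\|\chi\rho\|+\|\nabla(\chi\rho)\|,\qquad Q_2=\|\nabla(\chi v)\|+\|\nabla^2(\chi v)\|.$$

For large $\tau$, (17)–(19) give

$$\tau^{1/2}\lambda Q_1\le C(Q_1+Q_2+\mathcal R),\qquad Q_2\le C\tau^{1/2}(Q_1+\mathcal R).$$

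Fix $\lambda$ large enough to absorb $Q_1$. Then $Q_1+Q_2\le C\tau^{1/2}\mathcal R$. Since $\phi(q)=1>\kappa$, letting $\tau\to\infty$ shows that $W=0$ near $q$. This contradicts $q\in S$.

### Step 3: part of $\partial S$ is a hypersurface

By (3), $\omega$ vanishes to finite order at each point of $\Omega$. Choose $q\in\partial S$ at which this order, $m\ge1$, is least among points of $\partial S$. Some derivative $h$ of order $m-1$ of a component of $\omega$ satisfies

$$\zeta:=\nabla h(q)\ne0.$$

By minimality of $m$, we have $\partial S\subset\{h=0\}$.

In a small coordinate neighbourhood of $q$, each of the two sides of $\{h=0\}$ lies either in $S$ or in its complement. The open sets $\Omega\setminus S$ and $\{W\ne0\}$ both accumulate at $q$, so both alternatives occur. Changing the sign of $h$ if necessary, we have $S=\{h\ge0\}$ near $q$.

Thus $\omega$ vanishes to order at least $m$ along $\{h=0\}$. Taylor's formula gives

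$$\omega=h^m\omega_0,\qquad\omega_0\text{ smooth},\quad\omega_0(q)\ne0 .$$

The form $\omega_0(q)$ is a limit of decomposable forms, so it determines a plane $\Pi$. Since $d\omega=0$, we have $m\,dh\wedge\omega_0+h\,d\omega_0=0$. Evaluating at $q$ gives

$$\zeta\in\Pi.\tag{20}$$

Also $g=h^{2m}|\omega_0|^2$ and $\tilde g=e^{2\rho}g$. Hence $r,\tilde r\ge ch$ on $O^+=\overline O\cap\{h>0\}$, for a small ball $O$ about $q$. So (4) holds on $O^+$ for both conductivities, with $s=ch$.

### Step 4: crossing the hypersurface

For $M,\tau\ge1$ define on $O^+$

$$\ell=\Big(\tau+\frac Mh\Big)^{-1},\qquad\mathcal E=|\rho|+|\nabla v|_H+\ell\big(|\nabla\rho|+|\nabla^2v|_H\big),$$

$$\Psi(y)=-\tau\big(h(y)+|y-q|^2\big)-M\log h(y).$$

The function $W$ vanishes to infinite order on $\{h=0\}$, and $H\ge ch^{2d-2}I$. Therefore $\mathcal E=O(h^j)$ for every $j$, uniformly in $M$ and $\tau$. It follows that $e^\Psi\mathcal E$ attains a positive maximum on $O^+$.

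For fixed $M$, the maximum points tend to $q$ as $\tau\to\infty$. Indeed, outside $B(q,b)$ we have $e^\Psi\mathcal E\le C(M)e^{-\tau b^2}$. At a fixed point sufficiently near $q$ where $(\rho,\nabla v)\ne0$, we have $e^\Psi\mathcal E\ge c(M,b)e^{-\tau b^2/2}$.

We may thus choose $\tau=\tau_M\ge M$ and maximum points $y_M$ with $y_M\to q$ as $M\to\infty$. Put $\ell_M=\ell(y_M)$ and $\mathcal E_M=\mathcal E(y_M)$. Then

$$\mathcal E_M\to0,\qquad\ell_M\le\frac{h(y_M)}M,\qquad\tau_M\ell_M+\frac{M\ell_M}{h(y_M)}=1.$$

Taylor's formula gives, locally uniformly in $z\in\mathbb R^n$,

$$\frac{\ell(y_M+\ell_Mz)}{\ell_M}\to1,\qquad\Psi(y_M+\ell_Mz)-\Psi(y_M)\to-\zeta\cdot z.\tag{21}$$

Rescale at $(y_M,\ell_M)$ as in (2). On each fixed ball and for large $M$, (4) gives

$$|\nabla^{j+1}(a\cdot u^*)|\le CM^{-j}|\nabla(a\cdot u^*)|\qquad(1\le j\le3),$$

and the same for $\tilde u^*$. Since $H^*(0)=\tilde H^*(0)=I$, Gronwall's inequality bounds both gradients locally.

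Along a subsequence, $\nabla u_i^*$ therefore converges in $C^2_{\rm loc}$ to a constant vector $X_i$. So does $\nabla\tilde u_i^*$, with the same limit, because $\mathcal E_M\to0$. Also $H^*\to I$ in $C^2_{\rm loc}$. The form $du_1^*\wedge du_2^*$ at $0$ is a multiple of $\omega_0(y_M)$, so $X_1,X_2$ span $\Pi$.

Set

$$P_M=\frac{\gamma^*-\tilde\gamma^*}{\mathcal E_M},\qquad V_M=\frac{u^*-\tilde u^*}{\mathcal E_M}.$$

By maximality of $y_M$ and (21), locally uniformly,

$$|P_M|+|\nabla P_M|+|\nabla V_M|+|\nabla^2V_M|\le(1+o(1))\,e^{\zeta\cdot z}.\tag{22}$$

At $z=0$ the left side equals $1$, and $V_M(0)=0$.

Apply (17) to the rescaled functions. It shows that $\Delta P_M$ is locally bounded, so $P_M$ is bounded in $C^{1,1/2}_{\rm loc}$. Then (18) and the interior Schauder estimate show that $V_M$ is bounded in $C^{2,1/2}_{\rm loc}$. A subsequence converges in $C^1_{\rm loc}\times C^2_{\rm loc}$ to a limit $(P,V)$, and $(P,\nabla V)$ is not identically zero.

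Subtract the two rescaled systems (1), divide by $\mathcal E_M$, and pass to the limit. Since $\nabla\tilde\gamma^*\to0$, the pair $(P,V)$ solves (12) on $\mathbb R^n$.

By Lemma 5 and (20), $P$ is affine on every line parallel to $\zeta$. By (22), it tends to zero at one end of each such line. Hence $P=0$. Lemma 5 now shows that $\nabla V$ is affine on these lines, so $\nabla V=0$ for the same reason.

This is a contradiction. Therefore $S=\emptyset$ and $\sigma=\tilde\sigma$, which proves Theorem A. ∎
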